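# The Two-Point Function Governs Signal Detection in Ferromagnetic Ising Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the detection of an external field carried by an unknown member of an arbitrary class of sets, in an arbitrary ferromagnetic Ising model on $n$ spins. On every graph, at every temperature and for every class, the number of independent observations needed is within a factor $O(\log n)$ of the number needed in the Gaussian model with the same covariance. Up to this factor, which cannot be improved, it is given by a variational formula in the two-point function. A scan test attains the bound, even when the temperature is unknown. For a single observation we locate the boundary of general classes within a factor $\sqrt{\log n}$ in non-critical lattice models, in critical mean-field models and on critical lattices of dimension $d\ge5$. We also show that the single-observation statement is false for the critical planar model. The main tool is a linear response inequality valid for all ferromagnets.

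## 1. Introduction

Consider a vector of spins $X\in\{\pm1\}^n$, $n\ge2$, with law
$$\mathbb P_\mu(X=x)\propto\exp\Big(\frac\beta2x^\top Qx+\mu^\top x\Big).\tag{1}$$
The model is ferromagnetic throughout: $\beta\ge0$, and $Q$ is symmetric with zero diagonal and nonnegative entries. Let $\mathcal C$ be any nonempty class of nonempty subsets of $[n]$, and let $A>0$. From $N$ independent observations of $X$ we test
$$H_0:\mu=0\quad\text{vs}\quad H_1:\mu\in\Xi(\mathcal C,A):=\{\mu\in\mathbb R_+^n:\ \mu\ge A\mathbf 1_S\text{ for some }S\in\mathcal C\}.\tag{2}$$
Our lower bounds use only the fields $A\mathbf 1_S$, so one may also require $\mathrm{supp}(\mu)=S$.

Deb, Mukherjee, Mukherjee and Yuan (2020) asked how network dependence changes this problem. For $N=1$ and classes of polynomial size with many disjoint members, they found the boundary in mean-field models and on subcritical lattices. Bhattacharya, Mukherjee and Ray (2021) obtained sharp constants for classes of low complexity and left critical lattices open. The class of all sets of a given size was studied by Mukherjee, Mukherjee and Yuan (2018) and Mukherjee and Ray (2019). These works treat particular classes, in models that are of mean-field type or have summable correlations.

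General classes are delicate even for independent observations (Addario-Berry et al., 2010; Arias-Castro et al., 2011). In Gaussian white noise, Abdalla, Paouris and Vershynin (2026) show that an optimized second moment bound is sharp under regularity conditions on the class. We use a functional of the same type, and restrict neither the class nor the network.

The risk of a test $T$ is
$$\mathrm{Risk}(T)=\mathbb P_0(T=1)+\sup_{\mu\in\Xi(\mathcal C,A)}\mathbb P_\mu(T=0).$$
A sequence of tests is *asymptotically powerful* if its risk tends to $0$, and *asymptotically powerless* if its risk has lower limit at least $1$. For a symmetric matrix $M$ with nonnegative entries and positive diagonal, set
$$\mathcal A(M):=\max\Big\{a\ge0:\ \min_\pi\ \mathbb E_{S,S'\sim\pi}\exp\big(a^2\,\mathbf 1_S^\top M\mathbf 1_{S'}\big)\le2\Big\}.\tag{3}$$
Here $\pi$ ranges over priors on $\mathcal C$, and $S,S'$ are independent. Let $G_{ij}=\mathbb E_0X_iX_j$ be the two-point function. Our results are as follows.

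- **General Upper Bounds**

  (I) In every ferromagnet and for every class, a scan test succeeds once $N\gtrsim\log n$ and $\sqrt N A\gtrsim\mathcal A(G)\sqrt{\log n}$ (Theorem 1).

  (II) The test need not know $\beta$ (Theorem 2).

  (III) If $\beta Q$ has bounded row sums, one observation suffices once $\tanh A\gtrsim\mathcal A(I)\sqrt{\log n}$ (Theorem 3).

- **General Lower Bounds**

  All tests are asymptotically powerless if $\sqrt NA\ll\mathcal A(G)$ (Theorem 4). Consequently the Ising problem and its Gaussian counterpart have the same sample complexity up to a factor $\log n$ (Corollary 1).

- **Examples with a single observation**

  (I) When the susceptibility is bounded, every class behaves as it does for independent spins, up to $\sqrt{\log n}$. Critical mean-field models add only the threshold of the sum test (Corollary 2).

  (II) On critical lattices with $d\ge5$ the boundary is $\mathcal A(G)$, up to $\sqrt{\log n}$ (Theorem 5).

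  (III) On the critical square lattice some classes with $\mathcal A(G)\le n^{-\delta}$ are undetectable at every signal strength (Theorem 6).

The upper bound has two ingredients. First, linear statistics can certify that the second moment in (3) is large, at a cost of one logarithm (Lemma 3). The form of this statement recalls the fractional expectation-threshold theorem of Frankston et al. (2021), although the proof is unrelated. Second, every ferromagnet has polynomially many linear statistics with the following property: a nonnegative field either shifts one of them by a constant fraction of its standard deviation, or produces an essentially linear response (Lemma 4).

### 1.1. Future scope

We do not know whether the gap of $\sqrt{\log n}$ in amplitude between Theorems 1 and 4 can be closed when $N\gtrsim\log n$. For $N=1$, general classes on critical lattices with $d=2,3,4$ are not settled here. Theorem 6 shows that (3) is not the answer for $d=2$. We make no claim about computational efficiency.

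### 1.2. Organization

Section 2 states the general results and Section 3 the examples. They are proved in Sections 4 and 5. Section 6 proves the estimates on Ising correlations.

### 1.3. Notation

Put $J=\beta Q$. For $h\in\mathbb R^n$ let
$$\Phi(h)=\log\mathbb E_0e^{h^\top X},\qquad m(h)=\nabla\Phi(h)=\mathbb E_hX,\qquad G_h=\nabla^2\Phi(h)=\mathrm{Cov}_h(X),$$
so that $G=G_0$. We write $\langle u,v\rangle_G=u^\top Gv$ and $\|u\|_G^2=\langle u,u\rangle_G$. A *direction* is a vector $w\ge0$ with $\|w\|_G\le1$. Since $G_{ii}=1$ and $G\ge0$, a direction has $\|w\|_2\le1$. Inequalities between vectors or matrices are entrywise, and $\|M\|$ is the spectral norm. The sample mean is $\bar X$. Constants $c,C$ may change from line to line.

Two independent draws from any prior have the same least element with probability at least $1/n$. Hence
$$\mathcal A(G)^2\le\log 2n.\tag{4}$$
By continuity, the minimum in (3) equals $2$ at $a=\mathcal A(M)$.

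## 2. General results

### 2.1. Upper Bounds: Arbitrary Graphs and Classes

Given finite sets of directions $\mathcal D_1,\mathcal D_2,\dots$ with $|\mathcal D_k|\le n^{15k}$, the associated *scan test* rejects when
$$\sqrt N\,w^\top\bar X>\tau_k:=6\sqrt{k\log n}\quad\text{for some }k\ge1\text{ and }w\in\mathcal D_k.\tag{5}$$

**Theorem 1.** *There is a universal constant $C$ with the following property. For every ferromagnet (1) and every class $\mathcal C$ there is a scan test, not depending on $A$, whose risk is at most $1/n$ whenever*
$$N\ge C\log n\qquad\text{and}\qquad\sqrt N\,A\ge C\,\mathcal A(G)\sqrt{\log n}.\tag{6}$$

There is no assumption on degrees, row sums, correlation decay or the size of $\mathcal C$. In particular the theorem covers the critical Ising model on $\mathbb Z^3$.

Deb et al. (2020) also asked whether optimal rates can be attained at all temperatures when $Q$ is known and $\beta$ is not. The rate (6) can.

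**Theorem 2.** *There is a universal constant $C$ such that, for every $Q$, $\mathcal C$ and $N$, there is a test depending only on $(Q,\mathcal C,N)$ whose risk is at most $1/n$ at every $(\beta,A)$ satisfying (6).*

For the next two theorems we allow a known background field $b\ge0$, so that $\mathbb P_b$ is tested against $\mathbb P_{b+\mu}$. This includes plus boundary conditions.

**Theorem 3.** *Let $N=1$. Suppose that the row sums of $J$ and the entries of $b$ are at most $K$. There are a constant $C_K$ and a test whose risk is at most $1/n$ whenever $\tanh A\ge C_K\,\mathcal A(I)\sqrt{\log n}$.*

### 2.2. Lower Bounds and Gaussian Equivalence

The lower bound is the GHS argument of Mukherjee and Ray (2019) and Deb et al. (2020), applied to an arbitrary prior.

**Theorem 4.** *If $\sqrt NA\le\varepsilon\mathcal A(G_b)$ with $\varepsilon\le1$, then every test has risk at least $1-\varepsilon/2$. Moreover, $\mathcal A(G_b)\ge\mathcal A(I)/\sqrt{\|G_b\|}$.*

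Now let $b=0$, and let $N_*$ be the least $N$ for which some test has risk at most $1/2$. Define $N_*^{\rm Gauss}$ in the same way for observations with law $\mathcal N(G\mu,G)$.

**Corollary 1.** *For every ferromagnet, every class and every $A$, both $N_*$ and $N_*^{\rm Gauss}$ lie between*
$$\max\Big\{1,\frac{\mathcal A(G)^2}{A^2}\Big\}\qquad\text{and}\qquad C\log n\cdot\max\Big\{1,\frac{\mathcal A(G)^2}{A^2}\Big\},$$
*where $C$ is universal.*

Thus two ferromagnets with comparable two-point functions pose, up to a logarithm, the same problem for every class. Since $G$ increases with the couplings, strengthening them never raises $N_*$ by more than a factor $C\log n$.

**Remark 1.** The factor $\log n$ in Corollary 1 cannot be reduced. Take $\beta=0$, the class of singletons and $A=\log n$. Then $N_*^{\rm Gauss}=1$ for large $n$. In the Ising model the uniform prior has $\chi^2$-divergence at most $2^N/n$, so $N_*\ge\log_2n$.

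## 3. Specific Examples

In this section $N=1$ unless stated otherwise.

### 3.1. Non-Critical and Mean Field Interactions

**Corollary 2.** *Let $\mathcal C$ be arbitrary.*

*(a) Consider one of the following models, with $\beta$ fixed:*

- *the nearest neighbor model on a box of $\mathbb Z^d$, with $\beta<\beta_c$ and free boundary conditions;*
- *the same model with $\beta>\beta_c$ and plus boundary conditions;*
- *any regular graph, with $Q$ the adjacency matrix divided by the degree and $\beta<1$.*

*Then all tests are asymptotically powerless if $A\ll\mathcal A(I)$. An asymptotically powerful test exists if $\tanh A\ge C\mathcal A(I)\sqrt{\log n}$.*

*(b) Consider regular graphs of degree $\Theta(n)$, with $Q$ as above, $\limsup\lambda_2(Q)<1$ and $\beta=1$. Let all sets in $\mathcal C$ have size $s\le n^{1-\upsilon}$ for a fixed $\upsilon>0$. Then all tests are asymptotically powerless if $A\ll\min\{\mathcal A(I),n^{1/4}/s\}$. An asymptotically powerful test exists if $\tanh A\ge C\mathcal A(I)\sqrt{\log n}$ or $s\tanh A\gg n^{1/4}$.*

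### 3.2. Short Range Interactions at Criticality

Let $\Lambda\subset\mathbb Z^d$ be a cube with $n$ sites, carrying the nearest neighbor model at $\beta_c$ with free boundary conditions. Let $|\cdot|$ be the sup norm. For $d=2$ and for $d\ge5$ there is a concentric cube $\Lambda'$, whose side is a small fixed fraction of that of $\Lambda$, such that
$$G_{xy}\le C(1+|x-y|)^{-\alpha}\ \text{ on }\Lambda,\qquad G_{xy}\ge c(1+|x-y|)^{-\alpha}\ \text{ on }\Lambda'.\tag{7}$$
For $d=2$ one has $\alpha=1/4$ (see Duminil-Copin, Hongler and Nolin, 2011). For $d\ge5$ one has $\alpha=d-2$, by the infrared bound, Duminil-Copin and Panis (2024), and Camia, Jiang and Newman (2021, Theorem 1). We consider classes of subsets of $\Lambda'$. By (7), $\mathcal A(G)$ is then determined up to constants by an explicit kernel.

**Theorem 5.** *Let $d\ge5$, and let $\mathcal C$ be any class with $\mathcal A(G)\le(\log n)^{-4}$. All tests are asymptotically powerless if $A\ll\mathcal A(G)$. An asymptotically powerful scan test exists if $A\ge C\mathcal A(G)\sqrt{\log n}$.*

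**Theorem 6.** *Let $d=2$. There are $\delta>0$ and classes $\mathcal C_n$ of sets of a common size $s\ge n^\delta$ such that $\mathcal A(G)\le n^{-\delta}$ for large $n$, and yet all tests are asymptotically powerless irrespective of $A$.*

For these classes one observation cannot detect an arbitrarily strong field, while $C\log n$ observations detect a field of strength $n^{-\delta}$. So replication is needed in Theorem 1 even for large supports.

The following bounds are immediate from (3). Suppose $\mathcal C$ splits into at most $n$ groups, with $\langle\mathbf 1_S,\mathbf 1_{S'}\rangle_G\ge v$ whenever $S,S'$ are in the same group. Then
$$\frac{\log2}{\min_S\|\mathbf 1_S\|_G^2}\le\mathcal A(G)^2\le\frac{\log2n}{v}.\tag{8}$$
Grouping sets by their first site gives two examples with exponentially large classes.

- For $d=2$ and all connected sets of size $s$ (with $s$ at most the side of $\Lambda'$), $\mathcal A(G)$ equals $s^{-7/8}$ within a factor $C\sqrt{\log n}$. Theorem 1 attains this rate up to logarithms with $C\log n$ observations.
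- For $d\ge5$ and all graphs of $1$-Lipschitz functions over $(d-1)$-dimensional cubes of side $r\ge(\log n)^2$, we have $s=r^{d-1}$, and $\mathcal A(G)$ equals $r^{-d/2}$ within the same factor. Theorem 5 attains this rate with one observation.

Both rates are smaller by a power of $s$ than the bound $\mathcal A(I)\gtrsim s^{-1/2}$ that applies off criticality.

## 4. Proofs of Main Results

### 4.1. Some Supporting Lemmas

**Lemma 1** (Known correlation inequalities).

(a) (FKG) *Conditionally on any set of spins, $\mathbb P_h$ is stochastically increasing in $h$ and in the conditioned values. Also $G_h\ge0$.*

(b) (GKS) *For $h\ge0$, the quantities $m_i(h)$ and $\mathbb E_hX_iX_j$ are nonnegative and nondecreasing in $J$. Also $G_{ij}\ge G_{iu}G_{uj}$.*

(c) (GHS) *If $h'\ge h\ge0$, then $G_{h'}\le G_h$. In particular $m(h)\le Gh$.*

(d) (Ding, Song and Sun, 2023) *$G_h\le G$ for every $h\in\mathbb R^n$.*

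See Friedli and Velenik (2017) for (a) and (b), and Lebowitz (1974) for (c). By (d), for all $w\ge0$, $\mu\in\mathbb R^n$ and $t\in\mathbb R$,
$$\mathbb E_\mu\exp\big(t\,w^\top(X-m(\mu))\big)\le\exp\big(t^2\|w\|_G^2/2\big).\tag{9}$$
So the scan test (5) has type I error at most $\sum_kn^{15k}n^{-18k}\le2n^{-3}$. Its type II error at $\mu$ is at most $n^{-18}$ provided
$$\sqrt N\,w^\top m(\mu)\ge2\tau_k\quad\text{for some }k\text{ and }w\in\mathcal D_k.\tag{10}$$
Since $m$ is increasing, the risk is at most $1/n$ if (10) holds for every $\mu=A\mathbf 1_S$ with $S\in\mathcal C$.

**Lemma 2.** *If $f^\top\mu\le\|\mu\|_G$ for all $\mu\ge0$, then there is a direction $w$ with $Gw\ge f$.*

**Lemma 3** (Covering by linear statistics). *There are sets of directions $\mathcal W_k$, $k\ge1$, with $|\mathcal W_k|\le n^{2k}$, such that each $S\in\mathcal C$ admits $k$ and $w\in\mathcal W_k$ with*
$$\langle w,\mathbf 1_S\rangle_G\ge\frac{\sqrt k}{3\mathcal A(G)}.$$
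*If all members of $\mathcal C$ lie in a set $V$, the directions can be taken to be supported on $V$.*

**Lemma 4** (Linear response). *Every ferromagnet has a set $\mathcal U$ of at most $n^{14}$ directions, containing the coordinate vectors, with the following property. If $h\ge0$ and $\max_{u\in\mathcal U}\langle u,h\rangle_G\le1/16$, then every direction $w$ satisfies*
$$w^\top m(h)\ge\tfrac12\langle w,h\rangle_G-\tfrac14\|h\|_\infty.$$

Lemmas 2 and 3 are proved in Section 4.6, and Lemma 4 in Section 6.

### 4.2. Proof of Theorem 1

Take $\mathcal D_k=\mathcal W_k\cup\mathcal U$. We claim that each $S\in\mathcal C$ admits $k$ and $w\in\mathcal D_k$ with
$$w^\top m(A\mathbf 1_S)\ge\sqrt k\,\min\Big\{\frac1{64},\frac{A}{12\mathcal A(G)}\Big\}.\tag{11}$$
Together with (6), this gives (10) and hence the theorem.

Each $\mathcal D_k$ contains the coordinate vectors, so $\max_{w\in\mathcal D_k}\langle w,h\rangle_G\ge\|h\|_\infty$ for $h\ge0$. For $h$ as in Lemma 4, the maximizer therefore satisfies $w^\top m(h)\ge\frac14\langle w,h\rangle_G$.

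If $h=A\mathbf 1_S$ satisfies the hypothesis of Lemma 4, then (11) follows with the $k$ of Lemma 3. Otherwise choose $A'<A$ such that $h=A'\mathbf 1_S$ has $\max_{u\in\mathcal U}\langle u,h\rangle_G=1/16$. Then some $w\in\mathcal D_1$ has $w^\top m(A\mathbf 1_S)\ge w^\top m(h)\ge1/64$. ∎

### 4.3. Proof of Theorem 2

Write $G^\beta$ and $\|\cdot\|_\beta$ for the null covariance and its norm at inverse temperature $\beta$.

*Step 1: a grid of temperatures.* For each pair $x\ne i$ and each integer $0\le l\le\lceil3\log_2n\rceil$, record the least $\beta$ with $G^\beta_{xi}=2^{-l}$, if there is one. Together with $0$, these values form a grid $0=\beta_0<\dots<\beta_L$ with $L<n^5$. Write $G^j$ and $\|\cdot\|_j$ for the corresponding objects.

Let $j_*$ be the largest index with $\beta_{j_*}\le\beta$. By GKS,
$$G^{j_*}\le G^\beta\le2G^{j_*}+n^{-3}\mathbf 1\mathbf 1^\top.$$
It follows that, for $w\ge0$,
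$$\|w\|_{j_*}\le\|w\|_\beta\le\sqrt3\,\|w\|_{j_*},\qquad\mathcal A(G^{j_*})\le2\mathcal A(G^\beta).\tag{12}$$
For the last bound, put $a=\mathcal A(G^{j_*})$. By Jensen's inequality and (4), the optimal prior for $G^{j_*}$ has $\mathbb E\exp(\frac{a^2}4\mathbf 1_S^\top G^\beta\mathbf 1_{S'})\le\sqrt2\,e^{a^2/(4n)}<2$.

*Step 2: estimating the scale.* Write $j\prec j'$ if some $w\ge0$ has $\|w\|_{j'}>20\|w\|_j$, and fix one such $w=w_{jj'}$. Arrange the observations in $\lfloor N/2\rfloor$ disjoint pairs $(X,X')$. Call $j$ *refuted* if, for some $j'\succ j$, at least a fraction $1/24$ of the pairs satisfy
$$|w_{jj'}^\top(X-X')|>20\|w_{jj'}\|_j.\tag{13}$$
Let $\hat\jmath$ be the least index that is not refuted. It exists because $L$ is never refuted.

For $j=j_*$ and any $\mu$, (13) has probability at most $6/400<1/48$, by Chebyshev's inequality, Lemma 1(d) and (12).

Now let $\mu=0$, $j\prec j_*$ and $Y=w_{jj_*}^\top(X-X')$. Then $\mathbb EY^2=2\|w_{jj_*}\|_\beta^2$. Expanding (9) to fourth order gives $\mathbb EY^4\le3(\mathbb EY^2)^2$. By the Paley–Zygmund inequality, (13) with $j'=j_*$ has probability at least $1/12$.

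Apply Hoeffding's inequality with $N\ge C\log n$, and a union bound. With probability at least $1-n^{-3}$ the following hold:

- under any $\mu$, we have $\hat\jmath\le j_*$;
- under $\mu=0$, we also have $\hat\jmath\not\prec j_*$, so that $\|w\|_\beta\le40\|w\|_{\hat\jmath}$ for all $w\ge0$.

*Step 3: the scan.* Let $\mathcal D_k^j$ be the sets of Section 4.2 at $\beta_j$. Reject if
$$\sqrt Nw^\top\bar X>280\sqrt{k\log n}\,\|w\|_{\hat\jmath}\quad\text{for some }j,\ k\text{ and }w\in\mathcal D_k^j.$$
By (9) and Step 2, the type I error is at most $n^{-3}+\sum_kn^{20k-24.5k}$.

Under the alternative, $m(\mu)$ at $\beta$ dominates $m(A\mathbf 1_S)$ at $\beta_{j_*}$, by GKS and FKG. By (11), (12) and (6) with $C$ large, some $k$ and $w\in\mathcal D_k^{j_*}$ satisfy $\sqrt Nw^\top m(\mu)\ge300\sqrt{k\log n}$. This $w$ has $\|w\|_\beta\le\sqrt3$, and $\|w\|_{\hat\jmath}\le1$ when $\hat\jmath\le j_*$. So (9) bounds the type II error by $n^{-3}+n^{-60}$. ∎

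### 4.4. Proof of Theorem 3

We use a martingale form of the conditional centering of Deb et al. (2020). Let $\xi_i=X_i-\mathbb E_b[X_i\mid X_1,\dots,X_{i-1}]$. Take the sets $\mathcal W_k$ of Lemma 3 for the matrix $I$, and reject if $w^\top\xi>\tau_k$ for some $k$ and $w\in\mathcal W_k$. By the Azuma–Hoeffding inequality, the type I error is at most $2n^{-3}$.

The conditional mean in $\xi_i$ is an average of values $\tanh((JX)_i+b_i)$, so it equals $\tanh y$ with $|y|\le2K$. Adding the field $\mu_i$ at $i$ changes it to $\tanh(y+\mu_i)$. By FKG, the other coordinates of $\mu$ can only increase it further. Therefore
$$\mathbb E_{b+\mu}[\xi_i\mid X_1,\dots,X_{i-1}]\ge\tanh(y+\mu_i)-\tanh y\ge\tfrac12\,\mathrm{sech}^2(2K)\tanh\mu_i.$$
By Lemma 3, for $C_K$ large some statistic $w^\top\xi$ with $w\in\mathcal W_k$ has total drift at least $2\tau_k$. Azuma–Hoeffding then bounds the type II error by $n^{-18}$. ∎

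### 4.5. Proofs of Theorem 4 and Corollary 1

For $\mu,\nu\ge0$, GHS gives
$$R(\mu,\nu):=\log\mathbb E_b\Big[\frac{d\mathbb P_{b+\mu}}{d\mathbb P_b}\frac{d\mathbb P_{b+\nu}}{d\mathbb P_b}\Big]=\int_0^1\!\!\int_0^1\mu^\top G_{b+s\mu+t\nu}\,\nu\,ds\,dt\le\mu^\top G_b\nu.\tag{14}$$
Take the optimal prior in (3). The mixture over this prior has $\chi^2$-divergence
$$\mathbb Ee^{NR(A\mathbf 1_S,A\mathbf 1_{S'})}-1\le2^{\varepsilon^2}-1\le\varepsilon^2$$
from the null, by Jensen's inequality. So the total variation distance is at most $\varepsilon/2$.

Next, put $T_k=\mathbb E\mathbf 1_S^{\otimes k}$ for any prior. Then
$$\mathbb E(\mathbf 1_S^\top G_b\mathbf 1_{S'})^k=\langle T_k,G_b^{\otimes k}T_k\rangle\le\|G_b\|^k\,\mathbb E|S\cap S'|^k.$$
Summing the exponential series gives the bound on $\mathcal A(G_b)$.

For the Ising model, Corollary 1 follows from Theorems 1 and 4. In the Gaussian model the analogue of $R$ equals $\langle\mu,\nu\rangle_G$, the bound (9) holds, and the mean is $G\mu$. So the same lower bound applies, and the scan over the sets $\mathcal W_k$ gives the upper bound. ∎

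### 4.6. Proofs of Lemmas 2 and 3

**Proof of Lemma 2.** Minimize $\frac12\|w\|_G^2-f^\top w$ over $w\ge0$. The minimum is attained because $\|w\|_G\ge\|w\|_2$ there. The first order conditions give $Gw\ge f$ and $\|w\|_G^2=f^\top w\le\|w\|_G$. ∎

**Proof of Lemma 3.** By the Edwards–Sokal coupling, $G$ is the expectation of $\sum_D\mathbf 1_D\mathbf 1_D^\top$, where the sum is over the clusters of the random cluster model. By Carathéodory's theorem, $G=B^\top B$ for a nonnegative matrix $B$ with $p=n^2$ rows. Put $\theta_S=B\mathbf 1_S\ge0$ and $t=\mathcal A(G)^2$.

Let $\pi$ be a minimizer in (3) at $a=\mathcal A(G)$, and set $T_k=\mathbb E_\pi\theta_S^{\otimes k}$. The minimum equals $2$. Perturbing $\pi$ towards a point mass shows that $\mathbb E_{S'\sim\pi}e^{t\langle\theta_S,\theta_{S'}\rangle}\ge2$ for every $S\in\mathcal C$. Expanding the exponentials,
$$\sum_{k\ge1}\frac{t^k\|T_k\|_2^2}{k!}=1,\qquad\sum_{k\ge1}\frac{t^k\langle T_k,\theta_S^{\otimes k}\rangle}{k!}\ge1.$$
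Consequently each $S$ admits $k$ with
$$\langle T_k,\theta_S^{\otimes k}\rangle>\big(k/(9t)\big)^{k/2}\|T_k\|_2.\tag{15}$$
Indeed, if (15) failed for all $k$, then Cauchy–Schwarz and $k^k\le e^kk!$ would bound the second sum by $(\sum_{k\ge1}(e/9)^k)^{1/2}<1$.

We now remove one index at a time. Put $T^{(k)}=T_k$, and for $j=k,\dots,1$ define
$$T^{(j-1)}(U)=\|T^{(j)}(U,\cdot)\|_2,\qquad U\in[p]^{j-1}.$$
Then $T^{(0)}=\|T_k\|_2$. Let $\mathcal V_k$ consist of all the nonzero vectors $T^{(j)}(U,\cdot)$, normalized to unit length. There are at most $1+p+\dots+p^{k-1}\le n^{2k}$ of them.

Let $\gamma=\max_{v\in\mathcal V_k}\langle v,\theta_S\rangle$. Since $\theta_S\ge0$,
$$\langle T^{(j)},\theta_S^{\otimes j}\rangle\le\gamma\,\langle T^{(j-1)},\theta_S^{\otimes(j-1)}\rangle\qquad(1\le j\le k).$$
Hence $\langle T_k,\theta_S^{\otimes k}\rangle\le\gamma^k\|T_k\|_2$, and (15) gives $\gamma\ge\sqrt{k/(9t)}$.

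For $v\in\mathcal V_k$ we have $(B^\top v)^\top\mu\le\|B\mu\|_2=\|\mu\|_G$. Lemma 2 provides a direction $w$ with $Gw\ge B^\top v$, and then $\langle w,\mathbf 1_S\rangle_G\ge\langle v,\theta_S\rangle$. Let $\mathcal W_k$ be the set of these directions. For the last assertion, apply the same argument to the submatrix of $G$ indexed by $V$. ∎

## 5. Proofs of Corollary 2 and Theorems 5–6

### 5.1. Some Auxiliary Lemmas

Both lemmas are proved in Section 6.

**Lemma 5.** *In any ferromagnet, let $h\ge0$, $z=Gh$ and $G_{xi}>0$. Then*
$$G_h(x,i)\ge G_{xi}\exp\Big(-\sum_u\frac{G_{xu}G_{ui}}{G_{xi}}\big(h_u^2+2z_u(Jz)_u\big)\Big).$$

**Lemma 6.** *In the critical planar model, let $B,B'\subset\Lambda'$ be squares of side $r$ whose centers are at distance $D\ge100r$. If $\mu,\nu\ge0$ are supported on $B$ and $B'$ respectively, then $R(\mu,\nu)\le C(r/D)^{1/4}$, uniformly in $\mu,\nu$.*

### 5.2. Proof of Corollary 2

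(a) By Theorems 3 and 4, it suffices to bound $\|G_b\|$. On the lattice, $G_b$ is dominated by the infinite volume truncated two-point function. This follows from GKS in the free case and from GHS in the plus case. That function decays exponentially for $\beta\ne\beta_c$ (Aizenman, Barsky and Fernández, 1987; Duminil-Copin, Goswami and Raoufi, 2020). On regular graphs, the inequality $G\le I+JG$ (Simon, 1980) gives $\|G\|\le(1-\beta)^{-1}$.

(b) Deb et al. (2020, Lemma 9(c)) show that $G_{ij}\le Cn^{-1/2}$ for $i\ne j$. Hence $\langle\mathbf 1_S,\mathbf 1_{S'}\rangle_G\le|S\cap S'|+Cs^2n^{-1/2}$, and the lower bound follows from (14). The first upper bound is Theorem 3. The second is attained by their test based on $\sum_iX_i$ (Theorem 5 and Lemma 11 there), which does not use the class. ∎

### 5.3. Proof of Theorem 5

The lower bound is Theorem 4. For the upper bound, monotonicity lets us assume $A=72\mathcal A(G)\sqrt{\log n}$, so that $A\le72(\log n)^{-7/2}$.

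Let $B_r(y)=\{u:|u-y|\le r\}$. Let $\mathcal U'$ consist of the directions $\mathbf 1_B/\|\mathbf 1_B\|_G$, where $B=B_r(y)\cap\Lambda'$, $y\in\Lambda'$, and $r$ is a positive integer at most the side of $\Lambda'$. Scan over $\mathcal D_k=\mathcal W_k\cup\mathcal U'$, with $\mathcal W_k$ supported on $\Lambda'$. Put $M=4\tau_1$.

**Claim.** *For large $n$, suppose that $0\le h\le A\mathbf 1_{\Lambda'}$ and $\max_{u\in\mathcal U'}\langle u,h\rangle_G\le M$. Then $m(h)\ge\frac12Gh$ on $\Lambda'$.*

The claim gives (10) as in Section 4.2. If it applies to $A\mathbf 1_S$, use Lemma 3. Otherwise scale the field down until the maximum equals $M$. Then some $u\in\mathcal U'$ has $u^\top m(A\mathbf 1_S)\ge M/2=2\tau_1$.

To prove the claim, write $h(B)=\sum_{j\in B}h_j$. For $B$ as above, (7) gives $\|\mathbf 1_B\|_G^2\le Cr^{d+2}$ and $\langle\mathbf 1_B,h\rangle_G\ge cr^2h(B)$. Therefore, for all $r\ge1$,
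$$F(r):=\max_yh(B_r(y))\le C\min\{Mr^{(d-2)/2},\ Ar^d\}.\tag{16}$$

Let $z=Gh$, so that $h\le z$. For neighbors $u,v$, GKS gives $G_{uj}\ge\tanh(\beta_c)G_{vj}$, and so $(Jz)_u\le Cz_u$. For $x,i\in\Lambda'$, (7) gives
$$G_{xu}G_{ui}/G_{xi}\le C(1+|u-x|)^{2-d}+C(1+|u-i|)^{2-d}.$$
Define $\|f\|_{(x)}^2=\sum_u(1+|u-x|)^{2-d}f_u^2$. The exponent in Lemma 5 is then at most $C\max_x\|z\|_{(x)}^2$ in absolute value.

We have $z_u\le C\sum_rr^{2-d}h(B_r(u))$, where $r$ runs over $1,2,4,\dots$. Summing over dyadic $r'$ and using (16),
$$\begin{aligned}\|h(B_r(\cdot))\|_{(x)}^2&\le F(r)\sum_jh_j\sum_{u\in B_r(j)}(1+|u-x|)^{2-d}\\&\le CF(r)\,r^d\sum_{r'\ge r}(r')^{2-d}F(r')\le CF(r)\,M\,r^{(d+2)/2}.\end{aligned}$$
Use the first bound in (16) for $r>r_0$ and the second for $r\le r_0$. Since $d\ge5$,
$$\|z\|_{(x)}\le C\big(Mr_0^{-1/2}+(AM)^{1/2}r_0^{5/4}\big).$$
With $r_0=(\log n)^{11/10}$, the right side tends to $0$.

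Hence $G_{th}(x,i)\ge G_{xi}/2$ for $x,i\in\Lambda'$ and $0\le t\le1$. The claim follows from $m(h)=\int_0^1G_{th}h\,dt$. ∎

### 5.4. Proof of Theorem 6

By (14), $R(\mu,\nu)=\int_0^1\nu^\top(m(\mu+t\nu)-m(t\nu))\,dt$. So by GHS and symmetry, $R$ is subadditive in each argument.

*The class.* Fix a large even integer $q$, and put $\ell=q^{16}/16$, so that $q^4\ell^{-1/4}=2$. We define a random subset of a square of side $\ell^H$ recursively. For $H=0$ it is the single site.

For $H\ge1$, put $r=\ell^{H-1}$ and cut the square into $q^2$ equal cells. In the middle half of each cell, fix a square array of at least $c(\ell/q)^2$ squares of side $r$, with spacing $100r$. Call these squares slots. Independently in each cell, choose one slot uniformly and place in it a set of depth $H-1$. The resulting set has $s=q^{2H}$ sites.

Let $Z_H$ be the supremum of $\mathbb E\exp R(A\mathbf 1_S,A\mathbf 1_{S'})$ over $A$ and over squares of side $\ell^H$ in $\Lambda'$, where $S,S'$ are independent copies in that square. Then $Z_0\le2$. By subadditivity we may bound $R$ by a sum over pairs of cells. In what follows, constants do not depend on $q$.

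- Slots in distinct cells at index distance $j$ are at distance at least $cj\ell r/q$. By Lemma 6, all such pairs together contribute at most $Cq^2\cdot q^{7/4}(q/\ell)^{1/4}=Cq^4\ell^{-1/4}=:C_0$.
- The terms with both pieces in the same cell are independent across cells. In a given cell the two slots coincide with probability at most $C(q/\ell)^2$. Otherwise Lemma 6 gives $e^R\le1+C(r/D)^{1/4}$, and the mean of $(r/D)^{1/4}$ over distinct slots is at most $C(q/\ell)^{1/4}$.

Therefore
$$Z_H\le e^{C_0}\big(1+C(q/\ell)^{1/4}+C(q/\ell)^2Z_{H-1}\big)^{q^2}.$$
Both $q^2(q/\ell)^{1/4}$ and $q^2(q/\ell)^2$ tend to $0$ as $q\to\infty$. For large fixed $q$, induction gives $Z_H\le2e^{C_0}$ for all $H$.

Now take $H=\lfloor\frac14\log_\ell n\rfloor$. Place of order $n^{1/4}$ squares of side $\ell^H$ in $\Lambda'$, with spacing of order $n^{3/8}$. Choose one of them uniformly and place in it a set of depth $H$. This defines a prior, and we let $\mathcal C_n$ be its support.

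*One observation fails.* For sets in different squares, Lemma 6 gives $R\le Cn^{-1/32}$. Two draws use the same square with probability $O(n^{-1/4})$. So $\mathbb Ee^R\le1+o(1)$ uniformly in $A$, and all tests are asymptotically powerless.

*The Gaussian threshold is small.* By (7), two sets in the same square satisfy $\langle\mathbf 1_S,\mathbf 1_{S'}\rangle_G\ge cs^2\ell^{-H/4}=c2^H$. By (8), $\mathcal A(G)^2\le C2^{-H}\log n$. This is at most $n^{-2\delta}$ for small $\delta$ and large $n$. ∎

## 6. Proofs of Auxiliary Lemmas

We first collect what we need from the random current representation. For $V\subset[n]$, let $\Phi_V$ be the analogue of $\Phi$ for the model restricted to the spins in $V$. In the next lemma, parts (a) and (c) go back to Aizenman (1982) and Aizenman and Fernández (1986). Part (b) is Proposition A.3 of Aizenman and Duminil-Copin (2021). We include the short proofs, since we need general graphs.

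**Lemma 7.** *If $G_{xi}>0$, there is a random set $\mathsf K\subset[n]$ such that:*

(a) $\mathbb P(u\in\mathsf K)=G_{xu}G_{ui}/G_{xi}$;

(b) $\mathbb P(u,v\in\mathsf K)\le(G_{xu}G_{uv}G_{vi}+G_{xv}G_{vu}G_{ui})/G_{xi}$;

(c) $G_h(x,i)=G_{xi}\,e^{-2\Phi(h)}\,\mathbb Ee^{2\Phi_{\mathsf K^c}(h)}$ *for all $h\ge0$.*

*Proof.* A current $\mathbf n$ assigns a nonnegative integer to each edge. Its weight is $\prod_eJ_e^{\mathbf n_e}/\mathbf n_e!$, and its sources are its vertices of odd degree. Let $W^{B,B'}$ be the product weight on pairs of currents with source sets $B,B'$, normalized so that $W^{\emptyset,\emptyset}$ has mass $1$. Write $uv$ for $\{u\}\triangle\{v\}$. Then $W^{uv,u'v'}$ has mass $G_{uv}G_{u'v'}$.

Connections refer to the support of $\mathbf n_1+\mathbf n_2$. The switching lemma (see Duminil-Copin, 2017) says that, on the event $u\leftrightarrow v$, the sum $\mathbf n_1+\mathbf n_2$ has the same distribution under $W^{B,B'}$ and $W^{B\triangle uv,B'\triangle uv}$.

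Let $\mathsf K$ be the cluster of $x$ under $W^{xi,\emptyset}/G_{xi}$. Switching $xu$ gives (a). It also gives $G_{xi}\,\mathbb P(u,v\in\mathsf K)=W^{ui,xu}(u\leftrightarrow v)$.

Let $g$ be the two-point function on the complement of the cluster of $v$, set to zero when an argument lies in that cluster. Conditioning on the cluster gives
$$W^{ui,xu}(u\nleftrightarrow v)=W^{\emptyset,\emptyset}[g_{ui}g_{xu}],\qquad W^{ui,\emptyset}(u\nleftrightarrow v)=W^{\emptyset,\emptyset}[g_{ui}].$$
The second identity and (a) give $W^{\emptyset,\emptyset}[G_{ui}-g_{ui}]=G_{uv}G_{vi}$, and likewise for $xu$. Since $0\le g\le G$ by GKS,
$$G_{ui}G_{xu}-g_{ui}g_{xu}\le G_{xu}(G_{ui}-g_{ui})+G_{ui}(G_{xu}-g_{xu}).$$
Integrating against $W^{\emptyset,\emptyset}$ proves (b).

For (c), add a ghost vertex joined to each $u$ with coupling $h_u$. By switching, $G_h(x,i)$ is the $W^{xi,\emptyset}$-mass, in the enlarged graph, of the event that $x$ is not connected to the ghost. Fix the cluster $V$ of $x$. The weight of the currents inside $V$ does not depend on $h$. The currents outside $V$ contribute the squared partition function of $V^c$, and the normalization is the squared partition function of the whole graph. So, relative to $h=0$, the term indexed by $V$ is multiplied by $e^{2\Phi_{V^c}(h)-2\Phi(h)}$. ∎

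### 6.1. Proof of Lemma 4

Fix $x,i$ with $G_{xi}>0$. Sites outside their connected component play no role, and we discard them. Define
$$\varphi_u=\sqrt{\frac{G_{xu}G_{ui}}{G_{xi}}},\qquad r_u=\sqrt{\frac{G_{xu}}{G_{ui}}},\qquad V_\lambda=\{u:2^\lambda\le r_u<2^{\lambda+1}\}\quad(\lambda\in\mathbb Z).$$
For $h\ge0$, put $a_\lambda(h)=\sum_{u\in V_\lambda}\varphi_uh_u$ and $a(h)=(a_\lambda(h))_\lambda$.

The next two lemmas are the core of the argument. The first shows that only the quantities $a_\lambda(h)$ can reduce the correlation between $x$ and $i$. The second shows that linear statistics of bounded variance can see them. It is an Ising analogue of the Hardy inequality obtained from the geometric mean of two positive supersolutions (Devyver, Fraas and Pinchover, 2014).

**Lemma 8.** *For $h\ge0$, $\ G_h(x,i)\ge G_{xi}\big(1-5\|a(h)\|_2^2\big)$.*

*Proof.* By Lemma 7(c) and GKS, $e^{2\Phi(h)}G_h(i,j)$ is nondecreasing in $h\ge0$. Third derivatives of $\Phi$ are symmetric, so
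$$-\partial_jG_h(x,i)=-\partial_xG_h(i,j)\le2m_x(h)G_h(i,j)\le2(Gh)_xG_{ij},$$
where the last step is GHS.

Order the sites so that $r_j$ is nondecreasing, and switch on the fields $h_j$ one at a time in this order. Integrating the last bound gives
$$\begin{aligned}G_{xi}-G_h(x,i)&\le\sum_jG_{ij}\Big(2h_j\sum_{l<j}h_lG_{xl}+h_j^2G_{xj}\Big)\\&=G_{xi}\sum_{j,l}h_jh_l\,\varphi_j\varphi_l\min\Big\{\frac{r_l}{r_j},\frac{r_j}{r_l}\Big\}.\end{aligned}$$
The equality uses $G_{xl}G_{ij}=G_{xi}\varphi_j\varphi_l\,r_l/r_j$. For $j\in V_\lambda$ and $l\in V_{\lambda'}$, the minimum is at most $\min\{1,2^{1-|\lambda-\lambda'|}\}$. This kernel has row sums at most $5$, so the double sum is at most $5\|a(h)\|_2^2$. ∎

**Lemma 9.** *For $\mu\ge0$, $\ \|a(\mu)\|_2\le2\|\mu\|_G$.*

*Proof.* Let $Y=\sum_{u\in V_\lambda\cap\mathsf K}\mu_u/\varphi_u$. By Lemma 7(a), $\mathbb EY=a_\lambda(\mu)$. By Lemma 7(b),
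$$\mathbb EY^2\le2\sum_{u,v\in V_\lambda}\mu_u\mu_vG_{uv}\frac{r_u}{r_v}\le4\|\mu\mathbf 1_{V_\lambda}\|_G^2.$$
Now use $(\mathbb EY)^2\le\mathbb EY^2$ and sum over $\lambda$. Since $G$ and $\mu$ are nonnegative, $\sum_\lambda\|\mu\mathbf 1_{V_\lambda}\|_G^2\le\|\mu\|_G^2$. ∎

We now construct $\mathcal U$. Suppose $G_{xi}\ge n^{-3}$. By Lemma 1(b), $G_{xi}\le r_u^2\le1/G_{xi}$. So only $L\le3\log_2n+2$ of the sets $V_\lambda$ are nonempty. Take a $\frac12$-net $\mathcal N$ of the nonnegative part of the unit sphere of $\mathbb R^L$, with $|\mathcal N|\le5^L\le25n^7$.

For $y\in\mathcal N$, let $f_y=\frac12\sum_\lambda y_\lambda\varphi\mathbf 1_{V_\lambda}$. By Lemma 9, $f_y^\top\mu=\frac12\langle y,a(\mu)\rangle\le\|\mu\|_G$ for all $\mu\ge0$. Lemma 2 gives a direction $u_y$ with $Gu_y\ge f_y$.

Let $\mathcal U$ consist of these directions, over all such pairs $(x,i)$, together with the coordinate vectors. Then $|\mathcal U|\le26n^9\le n^{14}$.

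Suppose $\max_{u\in\mathcal U}\langle u,h\rangle_G\le1/16$. For each pair with $G_{xi}\ge n^{-3}$,
$$\|a(h)\|_2\le2\max_{y\in\mathcal N}\langle y,a(h)\rangle=4\max_{y\in\mathcal N}f_y^\top h\le\tfrac14.$$
By Lemma 8, $G_{th}(x,i)\ge G_{xi}/2$ for $0\le t\le1$. The remaining entries of $G_{th}$ are nonnegative. Hence, for every $x$,
$$m_x(h)=\int_0^1(G_{th}h)_x\,dt\ge\tfrac12(Gh)_x-\tfrac12n^{-2}\|h\|_\infty.$$
A direction $w$ has $\|w\|_1\le\sqrt n$, and $n^{-3/2}\le\frac12$. Multiplying by $w_x$ and summing proves Lemma 4. ∎

### 6.2. Proof of Lemma 5

Fix $V\subset[n]$, and multiply the couplings of all edges meeting $V$ by $t\in[0,1]$. Call the resulting function $\Phi^t$. Then
$$\Phi^1=\Phi,\qquad\Phi^0(h)=\Phi_{V^c}(h)+\sum_{u\in V}\log\cosh h_u.$$
In the modified model, GHS and GKS give $\mathbb E_hX_uX_v-\mathbb E_0X_uX_v\le m_u(h)m_v(h)\le z_uz_v$. So $\partial_t\Phi^t(h)\le\sum_{u\in V}z_u(Jz)_u$, and therefore
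$$\Phi(h)-\Phi_{V^c}(h)\le\sum_{u\in V}\big(h_u^2/2+z_u(Jz)_u\big).$$
Insert this into Lemma 7(c), and apply Jensen's inequality and Lemma 7(a). ∎

### 6.3. Proof of Lemma 6

We use two standard consequences of the Russo–Seymour–Welsh theory of the critical planar model (Duminil-Copin, Hongler and Nolin, 2011; Chelkak, Duminil-Copin and Hongler, 2016).

(i) In a square of side $3r$ with minus boundary conditions, a circuit of plus spins surrounds the central square of side $r$ with probability at least $c$.

(ii) In the random cluster model with any boundary conditions, an annulus with radii $r<D$ is crossed with probability at most $C(r/D)^{1/8}$.

Let $\hat B$ be the square of side $3r$ concentric with $B$, and let $f=\mathbb E_0[e^{\mu^\top X}\mid X_{\hat B^c}]$. This is an increasing function of the spins in the concentric square $\tilde B$ of side $3r+2$. Its extreme values $f_-$ and $f_+$ correspond to minus and plus boundary conditions. Conditioning on the outermost plus circuit, (i) and FKG give $f_-\ge cf_+$.

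Define $f'$, $f'_\pm$ and $\tilde B'$ in the same way from $\nu$. By the Markov property,
$$e^{R(\mu,\nu)}-1=\frac{\mathrm{Cov}_0(f,f')}{\mathbb E_0f\,\mathbb E_0f'}\le\frac C{f_+}\Big(\mathbb E_0[f\mid X_{\tilde B'}\equiv+1]-\mathbb E_0[f\mid X_{\tilde B'}\equiv-1]\Big).$$

Couple the two conditional laws through the random cluster model with $\tilde B'$ wired. The two configurations agree on $\tilde B$ unless $\tilde B$ is connected to $\tilde B'$. Such a connection crosses two disjoint annuli with radii $3r$ and $D/3$. By (ii) and the domain Markov property, it has probability at most $C(r/D)^{1/4}$. Since $0\le f\le f_+$, the lemma follows. ∎
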